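\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\softO}{\tilde O}
\newcommand{\bL}{\bar\Lambda}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{The precision of $p$-adic characteristic polynomials\\ in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an $n\times n$ $p$-adic matrix, each entry of which is known to some precision. Caruso, Roe and Vaccon find the optimal precision of each coefficient of $\chi_M$ in $\softO(n^3)$ operations, provided that the input precision is high enough. We give a Monte Carlo algorithm that computes the entire optimal precision lattice of $\chi_M$, diffuse digits included, in $\softO(n^\omega)$ operations. It applies to every matrix at every input precision, even when the differential does not govern the error. Its working precision is proportional to the number of digits requested.
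\end{abstract}

\section{Introduction}

A program that computes the characteristic polynomial $\chi_M$ of a $p$-adic matrix has two things to return: an approximation, and a description of how far it can be trusted. The approximation can now be obtained in the time of a matrix product \cite{Vil26}. This paper is about the description.

Suppose that the $(i,j)$ entry of $M\in M_n(\mathbb Z_p)$ is known up to $O(p^{N_{ij}})$. This is called \emph{jagged} precision, or \emph{flat} precision when all the $N_{ij}$ are equal. The possible errors on $M$ form a module $H$, and we set
\begin{equation}\label{eq:Lambda}
\Lambda=\operatorname{span}\{\chi_{M+E}-\chi_M : E\in H\}.
\end{equation}
This is the smallest module for which ``the characteristic polynomial lies in $\chi_M+\Lambda$'' is a true statement. We call it the \emph{optimal precision lattice}. It has full rank unless some entries are declared exact.

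The lattice says more than the precisions of the individual coefficients. Take $M=I_n$ at flat precision $N$, with $p\ge n$. Then $\Lambda$ has the basis $p^{rN}(X-1)^{n-r}$, $1\le r\le n$. No coefficient of degree less than $n$ is known beyond $O(p^N)$, yet $\chi_M(1)$ is known up to $O(p^{nN})$. Such extra digits are called \emph{diffuse}. The example also shows that the differential of $\chi$ does not suffice in general, since here it has rank one.

\subsection*{Previous contributions}

Caruso, Roe and Vaccon introduced lattices as precision data in \cite{CRV14}. They proved that $\chi(M+H)=\chi_M+d\chi_M(H)$ when $d\chi_M$ is surjective and $H$ is small and balanced enough. They studied this differential in \cite{CRV15}, and their package \cite{CRV18} tracks first-order lattices by automatic differentiation.

The closest work to ours is their paper \cite{CRV17}. For integral $M$ at flat precision, it decides in $\softO(n^\omega)$ operations whether any precision is gained. It then computes the optimal precision of each coefficient in $\softO(n^3)$ operations, assuming that the input precision is high enough \cite[\S5.1]{CRV17}. The method is to write down all $n^2$ cofactors of $X-M$. It is deterministic for flat precision. For jagged precision it is randomized and requires $M$ to have a cyclic vector.

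The polynomial $\chi_M$ itself can be computed in $O(n^\omega)$ operations over a field \cite{NP21}. Villard \cite{Vil26} recently reached the same bound over any commutative ring, without division, improving on \cite{KV04}. Applying his algorithm to a few random elements of $M+H$ reveals the precision of each single coefficient with high probability, and we regard that consequence as known. It does not reveal the lattice, which needs $n$ generators. Computing them from $n$ or more characteristic polynomials costs at least $n$ calls, that is, order $n^{\omega+1}$. So does echelonizing the $n^2$ cofactors, which moreover yields only $d\chi_M(H)$.

\subsection*{The contribution of this paper}

We prove the following, with no hypothesis on $M$ or on the $N_{ij}$.
\begin{enumerate}
\item Proposition~\ref{prop:lattice}: a description of $\Lambda$, and the fact that it determines the exact set of possible values of each coefficient.
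\item Theorem~\ref{thm:deriv}: an algorithm that evaluates $d\chi$ in $\nu$ rank-one directions at $O(n/\nu)$ matrices, in $\softO(n^\omega)$ operations in total.
\item Theorem~\ref{thm:main}, the main result: a Monte Carlo algorithm that computes $\Lambda$ modulo $p^W$ in $\softO(n^\omega)$ operations on numbers of $O(W)$ digits. It also computes $d\chi_M(H)$.
\item Corollary~\ref{cor:bit}: the computation of $\Lambda$ itself in $\softO(n^\omega (w+1)\log p)$ bit operations, where $p^w$ is the exponent of $\mathbb Z_p[X]_{<n}/\Lambda$.
\end{enumerate}
The algorithm maintains a set of directions that may still contribute something new to $\Lambda$. Each round computes $O(n)$ derivatives and halves that set. Lemma~\ref{lem:freeze} shows that first derivatives suffice to decide which directions can be dropped, although $\Lambda$ involves derivatives of all orders.

Our algorithm can err, with a probability that the user chooses. We have not obtained a deterministic or Las Vegas algorithm of the same cost; see Remark~\ref{rem:det}.

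\subsection*{Organization of the article}

Section~\ref{sec:theory} contains the structural results. Section~\ref{sec:linalg} adapts two classical algorithms to finite precision. Section~\ref{sec:diff} uses them to evaluate many derivatives at once, and Section~\ref{sec:opt} computes the lattice.

\subsection*{Notation}

We work over any complete discrete valuation field $K$, with ring of integers $\OO$, uniformizer $\pi$ and residue field $\kappa$. The valuation of a matrix is the least valuation of an entry. Let $\PP=\OO[X]_{<n}$. We fix $M\in M_n(\OO)$ and $N_{ij}\in\mathbb N\cup\{\infty\}$, with $\pi^\infty=0$. We put $H=\{E:\val E_{ij}\ge N_{ij}\}$ and define the $\OO$-module $\Lambda\subset\PP$ by \eqref{eq:Lambda}. Nonintegral data reduce to this case, since multiplying a matrix by $\pi^v$ multiplies the coefficient of $X^k$ in its characteristic polynomial by $\pi^{v(n-k)}$.

Let $W\ge1$ be an integer or $\infty$. An \emph{operation at precision $W$} is one of the following in $\OO/\pi^W$: a ring operation, a valuation, the choice of a quotient $a/b$ when $b$ divides $a$, a lift or reduction to another precision, or a random draw. For $W=\infty$ we are counting operations in $K$, as in \cite{CRV17}.

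We assume that $n\times n$ matrices can be multiplied in $O(n^\omega)$ ring operations, with $\omega\ge2$, and $\softO$ hides logarithmic factors. We use freely the quasi-linear algorithms for products, series inversion, multipoint evaluation and sums of simple fractions \cite[Ch.~8--10]{GG13}. We also use that a matrix with unit determinant can be inverted in $\softO(n^\omega)$ operations, by choosing unit pivots in \cite{BH74}.

Random elements are drawn independently and uniformly from a finite set $\mathcal S\subset\OO$ whose elements are distinct modulo $\pi$. A property of random elements $\xi$ holds \emph{generically} if it holds whenever $g(\xi\bmod\pi)\neq0$, for some nonzero polynomial $g$ over $\kappa$ of degree $n^{O(1)}$. Here $g$ may depend on the input and on random choices independent of $\xi$. Such a property fails with probability at most $n^{O(1)}/|\mathcal S|$ \cite{Sch80}. For example, if $f\in\OO[\xi]$ has degree $n^{O(1)}$, then $\val f(\xi)$ is generically the \emph{Gauss valuation} of $f$, the least valuation of its coefficients. An algorithm is \emph{generically correct} if $n^{O(1)}$ generic properties together imply that its output is right. Small residue fields are dealt with in the proof of Theorem~\ref{thm:main}.

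\section{Theoretical study}\label{sec:theory}

\subsection{Precision beyond the first order}

Let $A\in M+H$, and let $B=(E_1,\dots,E_\nu)$ be a list of elements of $H$ of rank at most one. We write
\[
A(x)=A+\sum_s x_sE_s,\qquad F_{A,B}(x)=\chi_{A(x)}-\chi_A,
\]
and view $F_{A,B}$ as a polynomial in $x$ with coefficients in $\PP$. Let $B_0$ be the list of the $n^2$ matrices $\pi^{N_{ij}}e_ie_j^t$. A polynomial is \emph{multi-affine} if it has degree at most one in each variable.

\begin{prop}\label{prop:lattice}
\begin{enumerate}
\item[(i)] $F_{A,B}$ is multi-affine of total degree at most $n$, and its coefficients lie in $\Lambda$. The coefficients of $F_{M,B_0}$ generate $\Lambda$.
\item[(ii)] For every linear form $\lambda:\PP\to\OO$, the set of values $\lambda(\chi_{M+E}-\chi_M)$, for $E\in H$, is exactly $\lambda(\Lambda)$.
\item[(iii)] $\Lambda$ contains $\pi^{N_{11}+\dots+N_{nn}}\PP$.
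\item[(iv)] At flat precision $N$, we have $\Lambda=\sum_{r=1}^n\pi^{rN}\mathcal M_{n-r}$, where $\mathcal M_j$ is the $\OO$-span of the $j\times j$ minors of $X-M$ and $\mathcal M_0=\OO$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A determinant is affine along a direction of rank one. The coefficients of a multi-affine polynomial are integer combinations of its values on $\{0,1\}^\nu$, and these values lie in $\Lambda$. Conversely, each $\chi_{M+E}-\chi_M$ is a value of $F_{M,B_0}$ at an integral point.

(ii) Let $f=\lambda\circ F_{M,B_0}$. We may assume $f\ne0$. If $v$ is its Gauss valuation, then $\lambda(\Lambda)=\pi^v\OO$ by (i). As $f(0)=0$, some $\partial_sf$ has Gauss valuation $v$. Being multi-affine, $\partial_sf$ takes a value of valuation $v$ at a point with coordinates in $\{0,1\}$. On the line through this point in the direction $x_s$, the function $f$ takes every value in $\pi^v\OO$.

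(iii) For $1\le r\le n$, the coefficient of $x_{11}\cdots x_{rr}$ in $F_{M,B_0}$ is $\pm\pi^{N_{11}+\dots+N_{rr}}$ times a monic polynomial of degree $n-r$.

(iv) Expand $\det(X-M-\pi^Nx)$ as a sum of products of a minor of $\pi^Nx$ and the complementary minor of $X-M$. Distinct minors of the matrix of indeterminates $x$ have no monomial in common, so (i) applies.
\end{proof}

In (iv), the term $r=1$ is $d\chi_M(H)$. The other terms can matter even when $d\chi_M$ is surjective. For $M=\diag(0,\pi^a)$ with $a>N$, the differential predicts that $\det M$ is known up to $O(\pi^{N+a})$, while the truth is $O(\pi^{2N})$.

We will often use that, for an integral point $a$,
\[
\partial_sF_{A,B}(a)=d\chi_{A(a)}(E_s)\in\Lambda .
\]

\subsection{Freezing variables}

Let $\mathcal V$ be a finite-dimensional $\kappa$-vector space. For $f\in\mathcal V\otimes\kappa[x_1,\dots,x_\nu]$, let $\langle f\rangle\subset\mathcal V$ be the span of the nonconstant coefficients of $f$. It is the smallest subspace modulo which $f$ is constant, so it is unchanged by translating the variables.

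The next lemma is in the spirit of rank concentration after a generic shift \cite{ASS13,FGS18}. It holds in every characteristic.

\begin{lem}\label{lem:freeze}
Let $f$ be multi-affine, and let $a\in\kappa^\nu$ be a point where the Jacobian matrix of $f$ has the same rank as over $\kappa(x)$. Let $J$ be a set of indices such that the $\partial_tf(a)$, $t\in J$, span all the $\partial_sf(a)$. If $g$ is obtained from $f$ by setting $x_s=a_s$ for all $s\notin J$, then $\langle g\rangle=\langle f\rangle$.
\end{lem}

\begin{proof}
Clearly $\langle g\rangle\subset\langle f\rangle$. Shrinking $J$ can only shrink $\langle g\rangle$, so we may assume that the $\partial_tf(a)$, $t\in J$, are independent. Let $\mathcal A$ be the local ring of $\kappa[x]$ at $a$. The Jacobian has rank $|J|$ over $\kappa(x)$, and its columns indexed by $J$ have a maximal minor that is a unit of $\mathcal A$. By Cramer's rule, every $\partial_sf$ is an $\mathcal A$-linear combination of the $\partial_tf$, $t\in J$.

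Write $\partial^I=\prod_{t\in I}\partial_t$, and let $\mathcal N$ be the $\mathcal A$-module generated by the $\partial^If$ with $\emptyset\ne I\subset J$. We have just seen that it contains every $\partial_sf$. It is stable under $\partial_t$ for $t\in J$, because $\partial_t^2f=0$. Hence $\partial_s\partial^If=\partial^I\partial_sf$ lies in $\mathcal N$ for every $s$ and every $I\subset J$. So $\mathcal N$ is stable under all the $\partial_s$, and it contains $\partial^{I'}f$ for every nonempty set $I'$.

Now evaluate at $a$. The $\partial^{I'}f(a)$ are the nonconstant coefficients of $f(a+x)$, so they span $\langle f\rangle$. The value at $a$ of an element of $\mathcal N$ lies in $\langle g\rangle$.
\end{proof}

\subsection{Krylov modules}

Over a field, a random block of $\mu$ vectors has Krylov sequences of length about $n/\mu$ \cite{Vil97,KV04}. We need a version over $\OO$. It does not follow by reduction modulo $\pi$, because the module concerned need not be a direct summand of $\OO^n$.

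\begin{lem}\label{lem:krylov}
Let $A\in M_n(\OO)$, let $U_0$ be a matrix over $\OO$ with $n$ rows, and let $\Xi$ be a random $n\times\mu$ matrix. If $d>n/\mu$, then generically the $\OO$-module spanned by the columns of the matrices $A^i(U_0\ \Xi)$, $0\le i<d$, is stable under $A$.
\end{lem}

\begin{proof}
First let the entries $\xi$ of $\Xi$ be indeterminates, and let $\xi_1,\dots,\xi_\mu$ be its columns. Let $\OO'\subset K(\xi)$ be the ring of the Gauss valuation. It is a discrete valuation ring with uniformizer $\pi$, and it is stable under the partial derivatives in $\xi$. Let $\KK$ be the $\OO'$-span of the vectors in the statement.

Since $d\mu>n$, there is a relation $\sum_s q_s(A)\xi_s=0$ with $q_s\in\OO'[X]_{<d}$. After scaling, some $q=q_{s_0}$ is nonzero modulo $\pi$. Apply the derivative $\partial$ with respect to the $j$-th entry of $\xi_{s_0}$:
\[
q(A)e_j=-\sum_s(\partial q_s)(A)\,\xi_s\in\KK .
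\]
Thus $q(A)\OO'^n\subset\KK$. The finite $\OO'$-module $\OO'[X]/(q,\chi_A)$ is generated by $1,\dots,X^{d-1}$, because this is true modulo $\pi$. Hence for each column $u$ of $(U_0\ \Xi)$,
\[
A^du\in\sum_{i<d}\OO'A^iu+q(A)\OO'^n\subset\KK .
\]

It remains to specialize. Extract a basis of $\KK$ from its given generators. Let $\delta\in\OO[\xi]$ be a nonzero maximal minor of this basis; it has degree at most $n$. By Cramer's rule, the coordinates of $A^du$ in the basis have the form $\delta'/\delta$ with $\delta'\in\OO[\xi]$. They lie in $\OO'$, so the Gauss valuation of $\delta'$ is at least that of $\delta$. They therefore specialize to elements of $\OO$ at any integral point where $\delta$ attains its Gauss valuation.
\end{proof}

\section{Linear algebra at finite precision}\label{sec:linalg}

The two tools of this section are variants of classical algorithms. We give proofs because our matrices may be singular modulo $\pi$.

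\subsection{Extracting generators}

\begin{lem}\label{lem:select}
Given $\ell$ vectors in $(\OO/\pi^W)^n$, one can select at most $n$ of them that generate the same module, in $\softO((\ell+n)n^{\omega-1})$ operations at precision $W$.
\end{lem}

\begin{proof}
This is block Gaussian elimination with pivots of least valuation. We may assume $\ell\ge n$. For a matrix $C$ with $\ell$ rows and $c\le n$ columns, we compute a list $I$ of at most $c$ rows and a matrix $T$ with $C=TC_I$, where $C_I$ consists of the rows in $I$.

If $c=1$, we take an entry of least valuation. Otherwise we split the columns into halves, $C=(C'\ C'')$. Recursive calls give $C'=T'C'_{I'}$ and then $D=T''D_{I''}$, where $D=C''-T'C''_{I'}$. Since $C-T'C_{I'}=(0\ D)$, we get
\[
C=(T'-T''T'_{I''})\,C_{I'}+T''C_{I''}.
\]
The cost outside the recursive calls is $O(\ell c^{\omega-1})$.
\end{proof}

\subsection{Block Cauchy-like systems}

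Let $x_1,\dots,x_d,y_1,\dots,y_d\in\OO$ be distinct modulo $\pi$, and let $md=O(n)$. Let $\Phi$ and $\Psi$ be matrices with $md$ rows and $O(m)$ columns, cut into blocks $\Phi_i$, $\Psi_j$ of $m$ rows. We put
\[
C_{x,y}(\Phi,\Psi)=\left(\frac{\Phi_i\Psi_j^t}{x_i-y_j}\right)_{1\le i,j\le d}.
\]
This is the unique matrix $C$ with $D_xC-CD_y=\Phi\Psi^t$, where $D_x=\diag(x_iI_m)$. We call $(\Phi,\Psi)$ its \emph{generator}. The transpose of $C$ is $-C_{y,x}(\Psi,\Phi)$.

If $Z$ has $O(m)$ columns, the $i$-th block of $CZ$ is $\Phi_i\sum_j\Psi_j^tZ_j/(x_i-y_j)$. So $CZ$ is obtained from $2d$ small matrix products and $O(m^2)$ multipoint evaluations. This takes $\softO(m^\omega d)$ operations, and the only divisions are by units. More generally, a submatrix given by two intervals of length at most $\ell$ can be applied to $O(m)$ vectors in $\softO(m^{\omega-1}\ell)$ operations. For $\ell\ge m$ the method is the same, and for $\ell<m$ one forms the submatrix explicitly.

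The following solver is that of Morf and of Bitmead and Anderson \cite{Mor80,BA80}. We use random preconditioning as in \cite{Kal94}, the explicit generators of the inverse as in \cite{JM10}, and one step of iterative refinement per recursive call.

\begin{prop}\label{prop:solve}
Let $C=C_{x,y}(\Phi,\Psi)$ with $\Phi,\Psi$ integral, and let $b$ be an integral $md\times m$ matrix. Suppose that $CY\equiv b\pmod{\pi^W}$ has an integral solution. There is a generically correct algorithm that finds one in $\softO(m^\omega d)$ operations at precision $O(W)$.
\end{prop}

\begin{proof}
Call a square integral matrix $T$ \emph{ordered of rank $r$} if $T\equiv L\Sigma R\pmod{\pi^W}$, where $L$ and $R$ are integral unipotent matrices, lower and upper triangular respectively, and $\Sigma$ is diagonal with its first $r$ entries of valuation less than $W$ and the others zero. The leading principal submatrices of an ordered matrix are ordered.

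\smallskip\noindent\emph{Step 1: reduction to an ordered matrix.}
Draw new nodes $x',y'$. Draw $\Omega=C_{x',x}(\cdot,\cdot)$ and $\Omega'=C_{y,y'}(\cdot,\cdot)$ with random generators of $m$ columns. Put $T=\Omega C\Omega'$. The identity
\[
D_{x'}T-TD_{y'}=(D_{x'}\Omega-\Omega D_x)C\Omega'+\Omega\Phi\Psi^t\Omega'+\Omega C(D_y\Omega'-\Omega'D_{y'})
\]
gives an integral generator of $T$ with $O(m)$ columns, within the cost bound.

Let $g_i$ and $h_l$ be the rows of the two factors of the generator of $\Omega$. Consider the minor of $\Omega$ on the rows $1,\dots,j$ and the columns $l_1<\dots<l_j$, as a polynomial in the $g_i$ and $h_l$. It is nonzero modulo $\pi$. Indeed, take both $g_i$ and $h_{l_i}$ to be the unit vector of index $i\bmod m$. Indices that differ by at least $m$ lie in different blocks, so the minor becomes, up to sign, a product of Cauchy determinants whose nodes are distinct modulo $\pi$. The minor is also linear in each of $h_{l_1},\dots,h_{l_j}$ and involves no other $h_l$. So different sets of columns give minors with no monomial in common. The same facts hold for $\Omega'$, with rows and columns exchanged.

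By the Cauchy--Binet formula, the Gauss valuation of the leading $j\times j$ minor of $T$ is the least valuation of a $j\times j$ minor of $C$. Hence, generically, $\Omega$ and $\Omega'$ are invertible over $\OO$, and each leading minor of $T$ has the least valuation among the minors of $T$ of its size. Gaussian elimination on $T$ without pivoting then has integral multipliers, and its pivots are the elementary divisors in order. So $T$ is ordered. It suffices to solve $TY\equiv\Omega b$ and return $\Omega'Y$. We rename the nodes, generator and right-hand side of this system $x,y,\Phi,\Psi,b$.

\smallskip\noindent\emph{Step 2: properties of ordered matrices.}
Let $T$ be ordered of rank $r$. Cut it into four blocks, with $T_{11}$ of size $j\le r$. Write $T=L\Sigma'R$ with $\Sigma'\equiv\Sigma\pmod{\pi^W}$. Then $\Sigma'_{11}$ is invertible with $\val\Sigma_{11}'^{-1}>-W$, while $\Sigma'_{12}$ and $\Sigma'_{21}$ are divisible by $\pi^W$. Multiplying out the blocks shows that:
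\begin{itemize}
\item $\val T_{11}^{-1}>-W$, and $T_{21}T_{11}^{-1}$ and $T_{11}^{-1}T_{12}$ are integral;
\item the Schur complement $T'=T_{22}-T_{21}T_{11}^{-1}T_{12}$ is congruent to $L_{22}\Sigma_{22}R_{22}$ modulo $\pi^W$, so it is ordered of rank $r-j$.
\end{itemize}
Let $T^+$ be the inverse of the leading $r\times r$ block of $T$, padded with zeros. The case $j=r$ shows that $TT^+$ and $T^+T$ are integral, that $\val T^+>-W$, and that $TT^+T\equiv T\pmod{\pi^W}$. If $b=TY_0+\pi^Wb'$ with $Y_0,b'$ integral, it follows that $T^+b$ is an integral solution of our congruence.

Multiplying the displacement equation of the leading block by its inverse on both sides gives
\begin{equation}\label{eq:inv}
T^+=-C_{y,x}(Y,Z),\qquad Y=T^+\Phi,\quad Z=(T^+)^t\Psi .
\end{equation}
It is therefore enough to compute $r$, and $Y$ and $Z$ modulo $\pi^{7W}$.

\smallskip\noindent\emph{Step 3: the recursion.}
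Size one is immediate. Otherwise let $T_{11}$ be the leading block of half the size, and compute its rank and its pair $(Y_1,Z_1)$ recursively. If its rank is less than its size, that rank is $r$, and we pad with zeros. If not, $T'$ has the integral generator
\[
\Phi'=\Phi_2-T_{21}Y_1,\qquad\Psi'=\Psi_2-T_{12}^tZ_1,
\]
where $\Phi_2,\Psi_2$ are the lower halves of $\Phi,\Psi$. To see this, multiply the displacement equation by $(-T_{21}T_{11}^{-1}\ \ I)$ on the left and by $\binom{-T_{11}^{-1}T_{12}}{I}$ on the right. A second call gives the rank and the pair $(Y',Z')$ of $T'$. Then
\[
Y=\binom{Y_1-T_{11}^{-1}T_{12}Y'}{Y'},
\]
and symmetrically for $Z$. The matrix $T_{11}^{-1}$ is applied through \eqref{eq:inv}. For $W=\infty$ this is the whole algorithm.

\smallskip\noindent\emph{Step 4: precision.}
Let $W$ be finite. Assume inductively that each recursive call is correct modulo $\pi^{7W}$ for the integral generator passed to it. All matrices in Step 3 have valuation at least $-W$.

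The computed $\Phi'$ and $\Psi'$ are correct modulo $\pi^{7W}$. They therefore define an ordered matrix of the same rank as $T'$. This perturbation changes $T'^+$ by a matrix of valuation at least $5W$, since $P^{-1}-Q^{-1}=P^{-1}(Q-P)Q^{-1}$. So $Y'$ and $Z'$ are correct modulo $\pi^{5W}$, while $T_{11}^{-1}$ is correct modulo $\pi^{6W}$. The resulting approximations $\tilde Y,\tilde Z$ of $Y,Z$ are correct modulo $\pi^{4W}$, and their rows after the $r$-th are zero. Thus $\tilde T=-C_{y,x}(\tilde Y,\tilde Z)$ is supported on the leading $r\times r$ block and is congruent to $T^+$ modulo $\pi^{3W}$.

We return $\tilde Y+\tilde T(\Phi-T\tilde Y)$. We have $\tilde T(\Phi-TY)=0$ and $T^+T(\tilde Y-Y)=\tilde Y-Y$. The error of the returned value is therefore
\[
(T^+-\tilde T)\,T\,(\tilde Y-Y),
\]
which has valuation at least $7W$. We refine $\tilde Z$ in the same way. This closes the induction.

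A call of size $\ell$ makes a bounded number of products. After scaling by $\pi^W$, they can be carried out at precision $O(W)$, in $\softO(m^{\omega-1}\ell)$ operations. Summing over the recursion gives the bound.
\end{proof}

\section{Differential via matrix fractions}\label{sec:diff}

If $E=uv^t$, then
\begin{equation}\label{eq:rankone}
d\chi_A(E)=-\chi_A\cdot v^t(X-A)^{-1}u,\qquad\chi_{A+aE}=\chi_A+a\,d\chi_A(E).
\end{equation}
Our task is thus to compute many projections of resolvents. We follow the principle of halving the dimension of a polynomial matrix while doubling its degree \cite{GJV03,NP21}, with nested projections as in \cite{Vil26}. We need a whole binary tree of projections instead of a single chain, and we use Lemma~\ref{lem:krylov} where \cite{Vil26} uses a homotopy.

\subsection{From values to fractions}

Let $A\in M_n(\OO)$, let $U,V$ be integral $n\times m$ matrices, and put $S(X)=V^t(X-A)^{-1}U$, a series in $1/X$. A \emph{fraction of degree $d$} for $S$ is a pair $(P,Q)$ of $m\times m$ polynomial matrices over $\OO/\pi^W$ such that
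\[
SQ\equiv P\pmod{\pi^W},\qquad \deg P<d,\qquad \deg(Q-X^dI_m)<d .
\]
If $z\in\OO$ is such that $\chi_A(z)$ and $\det Q(z)$ are units, then $S(z)\equiv P(z)Q(z)^{-1}$. Indeed, multiplying the congruence by $\chi_A$ turns it into an identity between polynomials. Both determinants are monic, so the condition on $z$ is generic.

In the other direction, we recover a fraction from values by Loewner interpolation \cite{MA07}.

\begin{lem}\label{lem:loewner}
Let $md=O(n)$. Suppose that the columns of the $A^iU$, $i<d$, span an $A$-stable module, and that the same holds for $A^t$ and $V$. Let $x_1,\dots,x_d,y_1,\dots,y_d\in\OO$ be distinct modulo $\pi$, with $\chi_A$ a unit at each. Given the values of $S$ modulo $\pi^W$ at these points, a generically correct algorithm finds a fraction of degree $d$ for $S$ in $\softO(m^\omega d)$ operations at precision $O(W)$.
\end{lem}

\begin{proof}
Write $\rho(z)=(z-A)^{-1}$, so that $\rho(x)\rho(y)=(\rho(y)-\rho(x))/(x-y)$. Let $\mathcal B$ have the block rows $V^t\rho(x_i)$, and let $\mathcal C$ have the block columns $\rho(y_j)U$. Then
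\[
\mathcal{BC}=\left(\frac{S(y_j)-S(x_i)}{x_i-y_j}\right)_{i,j},\qquad\mathcal BU=\bigl(S(x_i)\bigr)_i .
\]
So $\mathcal{BC}$ is block Cauchy-like, with $\Phi_i=(I\ \ {-S(x_i)})$ and $\Psi_j=(S(y_j)^t\ \ I)$.

Let $\KK$ be the stable module attached to $U$, and let $q=\prod_j(X-y_j)$. The polynomials $q/(X-y_j)$ form a basis of $\OO[X]_{<d}$, so the columns of $\mathcal C$ span $q(A)^{-1}\KK$. This module equals $\KK$, because $q(A)$ is a unit of $\OO[A]$. Hence $U=\mathcal CY_0$ for an integral $Y_0$. In the same way, the row span of $\mathcal B$ contains the rows of $V^tA^i$ for all $i\ge0$.

The congruence $\mathcal{BC}Y\equiv\mathcal BU\pmod{\pi^W}$ is thus solvable. Proposition~\ref{prop:solve}, applied to any lifts of the data, gives a solution with blocks $Y_j$. It satisfies $V^tA^i(U-\mathcal CY)\equiv0$ for all $i$, that is, $V^t\rho(X)(U-\mathcal CY)\equiv0$. This can be rewritten as
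\[
S(X)\Bigl(I+\sum_j\frac{Y_j}{X-y_j}\Bigr)\equiv\sum_j\frac{S(y_j)Y_j}{X-y_j}.
\]
Multiplying by $q$ gives the fraction.
\end{proof}

\subsection{Many derivatives at once}

We are given $A\in M_n(\OO)$ and integral vectors $u_s,v_s$ for $1\le s\le\nu\le4n$. Put $E_s=u_sv_s^t$ and $A(x)=A+\sum x_sE_s$. Let $\mu_0$ be the least power of two greater than $4n$. We set $u_s=v_s=0$ for $\nu<s\le\mu_0$, and round $\nu$ up to a power of two. We also draw two random $n\times\mu_0$ matrices $\Xi$ and $\Xi'$, and write $\Xi_\mu$, $\Xi'_\mu$ for their first $\mu$ columns.

A \emph{node} is a pair $(A',J)$, where $A'\in M_n(\OO)$ and $J\subset[1,\mu_0]$ is an interval whose length $\mu$ is a power of two. Let $U_J$ and $V_J$ have the columns $u_s$ and $v_s$, $s\in J$. The node is represented by a fraction of degree $d_\mu=\lfloor n/\mu\rfloor+1$ for the $2\mu\times2\mu$ matrix
\[
S=(V_J\ \ \Xi'_\mu)^t\,(X-A')^{-1}\,(U_J\ \ \Xi_\mu).
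\]
The matrix $A'$ is not stored. If $A'$ is independent of $\Xi$ and $\Xi'$, then by Lemma~\ref{lem:krylov} the stability hypotheses of Lemma~\ref{lem:loewner} hold generically with $d=d_\mu$. We use two operations on nodes.

\emph{Updating} replaces $A'$ by $A'+\sum_{s\in J}c_sE_s$ for given $c_s\in\OO$. Let $D=\diag((c_s)_{s\in J},0,\dots,0)$. By the resolvent identity, the new matrix $S'$ satisfies $S'(I-DS)=S$. So $(P,Q-DP)$ is a fraction for $S'$, obtained in $O(\mu n)$ operations.

\emph{Halving} replaces $J$ by one of its halves. The new $S$ is a submatrix of the old one. We evaluate the old fraction at $2d_{\mu/2}$ fresh random points, extract the submatrices, and apply Lemma~\ref{lem:loewner}. This costs $\softO(\mu^{\omega-1}n)$ operations.

For a \emph{leaf} $(A',\{s\})$, the series $v_s^t(X-A')^{-1}u_s$ is the top left entry of $PQ^{-1}$. We can expand it up to $X^{-n}$ in $\softO(n)$ operations.

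\medskip\noindent\hrulefill

\noindent\textbf{Algorithm 1:} \texttt{Derivatives}

\noindent\textbf{Input:} $A$, the vectors $u_s,v_s$, and points $a^{(1)},\dots,a^{(\Delta)}\in\OO^\nu$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Compute $\chi_A$ by \cite[Thm.~5.1]{Vil26}.
\item Build the node $(A,[1,\mu_0])$ by Lemma~\ref{lem:loewner} with $d=1$, computing two values of $S$ by matrix inversion. Halve it repeatedly to get $(A,[1,\nu])$.
\item For each of the points $a=a^{(i)}$, do lines 4 to 6.
\item Traverse the tree below $(A,[1,\nu])$ as follows. At a node that is not a leaf, halve to the left and recurse. Then update the node with $c_s=a_s$ on the left half and $c_s=0$ on the right half, halve to the right and recurse. Let $r_s$ be the series found at the $s$-th leaf.
\item Compute $\chi_{A(a)}=\chi_A\prod_s(1-a_sr_s)$.
\item Update $(A,[1,\nu])$ with $c=a$, and halve recursively down to all the leaves $(A(a),\{s\})$. Output $-\chi_{A(a)}\cdot v_s^t(X-A(a))^{-1}u_s$ for each $s$.
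\end{enumerate}
\vspace{-1ex}\noindent\hrulefill\medskip

\begin{theo}\label{thm:deriv}
If $\nu\Delta\le4n$, Algorithm~1 computes all the polynomials $d\chi_{A(a^{(i)})}(E_s)$ modulo $\pi^W$ in $\softO(n^\omega)$ operations at precision $O(W)$. It is generically correct.
\end{theo}

\begin{proof}
The matrices $A'$ at all nodes are determined by the input, so they are independent of $\Xi$ and $\Xi'$. In line 4, the $s$-th leaf has the matrix $A+\sum_{t<s}a_tE_t$. Lines 5 and 6 are then instances of \eqref{eq:rankone}. Since $\chi_A$ has degree $n$, the expansions up to $X^{-n}$ determine the polynomials computed there.

The cited algorithm of Villard computes $\chi_A$ over any commutative ring in $\softO(n^\omega)$ ring operations, and line 2 has the same cost. Each traversal has $\nu/\mu$ nodes of length $\mu$, for each power of two $\mu\le\nu$. It therefore costs
\[
\sum_\mu\frac\nu\mu\,\softO(\mu^{\omega-1}n)=\softO(\nu^{\omega-1}n).
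\]
The products of series cost $\softO(\nu n)$ per point. The total over the $\Delta$ points is $\softO(\nu^{\omega-2}n^2)$, which is $\softO(n^\omega)$.
\end{proof}

\section{Optimal precision}\label{sec:opt}

\subsection{On the lattice}

The algorithm has two loops. The first replaces the $n^2$ uncertain entries by at most $n$ rank-one directions; it resembles Clarkson's sampling method \cite{Cla95}. The second collects derivatives in these directions at random points, and drops directions as it goes. To \emph{select} means to apply Lemma~\ref{lem:select}.

\medskip\noindent\hrulefill

\noindent\textbf{Algorithm 2:} \texttt{Precision lattice}

\noindent\textbf{Input:} $M$, the $N_{ij}$ and $W$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $A:=M+\sum_{i,j}\alpha_{ij}\pi^{N_{ij}}e_ie_j^t$ for random $\alpha_{ij}$. $I:=\{1,\dots,n\}$. $B:=\emptyset$. $\GG:=\emptyset$.
\item \textbf{While} $I\ne\emptyset$:
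\item \quad $\Delta:=\lceil2n/|I|\rceil$. For each $i\in I$, append to $B$ a batch of $\Delta$ matrices $\sum_j\xi_j\pi^{N_{ij}}e_ie_j^t$, each with fresh random $\xi_j$.
\item \quad Compute the $d\chi_A(E)$, $E\in B$, and select among them. Keep in $B$ the selected $E$.
\item \quad Keep in $I$ the rows whose whole batch was selected.
\item \textbf{While} $B\ne\emptyset$:
\item \quad $\Delta:=\lceil2n/|B|\rceil$. Draw random points $a^{(1)},\dots,a^{(\Delta)}\in\OO^{|B|}$.
\item \quad Compute all the $d\chi_{A(a^{(i)})}(E)$, $E\in B$. Select among these and the elements of $\GG$. Let $\GG$ be the selected list.
\item \quad Choose $i$ so that $B'=\{E\in B: d\chi_{A(a^{(i)})}(E)\text{ was selected}\}$ is smallest. Set $A:=A(a^{(i)})$ and $B:=B'$.
\item \textbf{Return} $\GG$.
\end{enumerate}
\vspace{-1ex}\noindent\hrulefill\medskip

Let $\Lambda_W$ denote the image of $\Lambda$ in $\PP/\pi^W\PP$.

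\begin{prop}\label{prop:correct}
Algorithm~2 uses $\softO(n^\omega)$ operations at precision $O(W)$ and returns at most $n$ generators of $\Lambda_W$. It is generically correct.
\end{prop}

\begin{proof}
\emph{Cost.} At most $n$ vectors are selected at a time. So line 5 keeps at most $n/\Delta\le|I|/2$ rows, and line 9 keeps at most $n/\Delta\le|B|/2$ directions. Each loop therefore runs $O(\log n)$ times. Line 4 involves at most $4n$ directions and one point. Line 8 involves $|B|\Delta\le3n$ derivatives. Theorem~\ref{thm:deriv} and Lemma~\ref{lem:select} give the bound.

\smallskip\noindent\emph{Reduction modulo $\pi$.}
Put $\bL=\Lambda_W/\pi\Lambda_W$, a $\kappa$-vector space of dimension at most $n$. Throughout the algorithm, $A$ lies in $M+H$ and $B$ consists of elements of $H$ of rank at most one. By Proposition~\ref{prop:lattice}, every computed derivative lies in $\Lambda_W$, and $F_{A,B}$ has a reduction $f_{A,B}\in\bL\otimes\kappa[x]$. By Nakayama's lemma, it suffices to show that the final $\GG$ spans $\bL$. From now on, all spans are taken in $\bL$. Selection does not change the span of a list.

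\smallskip\noindent\emph{The first loop.}
Let $H_i\subset H$ consist of the matrices supported on row $i$. Consider a matrix $E$ drawn for row $i$ in line 3. Let $\mathcal V_E$ be the span of the $d\chi_A(E')$ for all the other $E'\in B$. This space is independent of $E$, and $d\chi_A(E)$ is linear in the $\xi_j$. So generically
\[
d\chi_A(E)\in\mathcal V_E\quad\Longrightarrow\quad d\chi_A(H_i)\subset\mathcal V_E .
\]
If row $i$ leaves $I$, then some $E$ of its batch was not selected, and so $d\chi_A(E)\in\mathcal V_E$. Hence $d\chi_A(H_i)$ lies in the span of $d\chi_A(B)$. That span never decreases. At the end of the loop it therefore contains $d\chi_A(H)$.

Now let $f(x,y)$ be the reduction of $F_{M,B_0\cup B}$, where $x$ corresponds to $B_0$ and $y$ to $B$. The elements of $B$ are combinations of those of $B_0$, so $f(x,y)=f_{M,B_0}(x+Ly)$ for a linear map $L$. The Jacobians of $f$ and $f_{M,B_0}$ thus have the same generic rank. The latter attains this rank at $\alpha$ generically, since its minors have degree at most $n^2$. So $f$ attains it at $(\alpha,0)$, whatever $B$ is. At this point the derivatives in $y$ span all the derivatives. Lemma~\ref{lem:freeze} and Proposition~\ref{prop:lattice}(i) give
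\[
\langle f_{A,B}\rangle=\langle f\rangle=\bL .
\]

\smallskip\noindent\emph{The second loop.}
We show that it maintains the equality
\begin{equation}\label{eq:invariant}
\bL=\operatorname{span}\GG+\langle f_{A,B}\rangle ,
\end{equation}
which we have just proved at its start. For each $i$, let $\mathcal V_i$ be the span of the old $\GG$ and of the derivatives at the points $a^{(j)}$, $j\ne i$. It is independent of $a^{(i)}$. So generically, for every $i$, the Jacobian of $f_{A,B}\bmod\mathcal V_i$ attains its generic rank at $a^{(i)}$.

Take the index $i$ chosen in line 9, and put $A'=A(a^{(i)})$. Every derivative at $a^{(i)}$ is a combination of selected vectors. Modulo $\mathcal V_i$, it is therefore a combination of the derivatives at $a^{(i)}$ in the directions of $B'$. Lemma~\ref{lem:freeze}, applied in $\bL/\mathcal V_i$, gives
\[
\langle f_{A,B}\rangle\subset\mathcal V_i+\langle f_{A',B'}\rangle .
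\]
The new $\GG$ spans a space that contains $\mathcal V_i$, and hence the old $\GG$. So \eqref{eq:invariant} is preserved. When $B$ is empty, it says that $\GG$ spans $\bL$.
\end{proof}

\begin{theo}\label{thm:main}
Let $M\in M_n(\OO)$ be given at any jagged precision. Let $W\ge1$ be an integer or $\infty$, and let $0<\varepsilon\le1/2$. With error probability at most $\varepsilon$, one can compute $\chi_M$ modulo $\pi^W$, together with at most $n$ generators of the optimal precision lattice $\Lambda$ modulo $\pi^W\PP$, in
\[
\softO(n^\omega)\cdot\log(2/\varepsilon)^{O(1)}
\]
operations at precision $O(W)$. The same holds with $d\chi_M(H)$ in place of $\Lambda$.
\end{theo}

\begin{proof}
The polynomial $\chi_M$ comes from \cite{Vil26}. For $\Lambda$, we apply Proposition~\ref{prop:correct} with $|\mathcal S|=n^{O(1)}/\varepsilon$.

If $\kappa$ is too small for this, we work over an unramified extension $\OO_1$ of degree $e=O(\log(n/\varepsilon))$. A defining polynomial is found by random search, within the stated cost and error bounds. By Proposition~\ref{prop:lattice}(i), the lattice over $\OO_1$ is $\Lambda\otimes\OO_1$. Hence the components of its generators in an $\OO$-basis of $\OO_1$ generate $\Lambda_W$. Lemma~\ref{lem:select} reduces these $en$ vectors to at most $n$.

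For $d\chi_M(H)$, we run only the first loop, with $A=M$, and return the last selected derivatives. The analysis of that loop applies unchanged, with $d\chi_M(H)$ replacing $\Lambda$ in the definition of $\bL$.
\end{proof}

\subsection{On coefficients and bit complexity}

By Proposition~\ref{prop:lattice}(ii), the optimal precision on the coefficient of $X^k$ is the least valuation of that coefficient in a set of generators of $\Lambda$. Theorem~\ref{thm:main} gives all these precisions, capped at $W$. It does the same for any other linear form, such as evaluation at a point. Its second assertion gives the first-order precisions computed in \cite[\S5.1]{CRV17}.

The cap $W$ need not be known in advance.

\begin{cor}\label{cor:bit}
Let $K=\mathbb Q_p$ and suppose that the $N_{ii}$ are finite. Let $w\le\sum_iN_{ii}$ be the least integer such that $p^w\PP\subset\Lambda$. With any fixed error probability, one can compute $\Lambda$ and the coset $\chi_M+\Lambda$ in $\softO(n^\omega(w+1)\log p)$ bit operations.
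\end{cor}

\begin{proof}
The bound on $w$ is Proposition~\ref{prop:lattice}(iii). Apply Theorem~\ref{thm:main} with $W=2^j$ for $j=0,1,\dots$, allowing an error probability $\varepsilon/2^{j+2}$ in the $j$-th run. Stop when $\Lambda_W$ contains the image of $p^{W-1}\PP$. This is tested, with the same error bound, by running Proposition~\ref{prop:solve} with $d=1$ and $m=n$ and checking its answer.

By Nakayama's lemma, the stopping condition is equivalent to $p^{W-1}\PP\subset\Lambda$. So we stop with $W\le2(w+1)$, and $\Lambda$ is then the full preimage of $\Lambda_W$. An operation at precision $O(W)$ costs $\softO(W\log p)$ bit operations.
\end{proof}

\begin{rem}
Lowering the exponent $\omega$ in Theorem~\ref{thm:main} would improve the classical $O(n^\omega)$ bound for triangle detection \cite{IR78}. Given a simple graph, take $M=0$, with $N_{ij}=1$ on the edges and $N_{ij}=2$ elsewhere, including the diagonal. The coefficient of $X^{n-3}$ has optimal precision $O(\pi^3)$ exactly when the graph has a triangle, and $W=4$ suffices to see this.
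\end{rem}

\begin{rem}\label{rem:det}
We leave open whether Theorem~\ref{thm:main} holds with no probability of error. The following special case shows what this would involve. Let $D=\diag(x_1,\dots,x_n)$ with the $x_l$ distinct modulo $\pi$, let $U,V\in M_n(\OO)$, and put
\[
M=\begin{pmatrix}0&V&0\\0&D&U^t\\0&0&0\end{pmatrix}.
\]
Give the lower left block the precision $O(\pi)$ and declare the other entries exact. Modulo $\pi^2$, the lattice is generated by the polynomials
\[
\pi X^{2n-2}\sum_lV_{il}U_{jl}\prod_{l'\ne l}(X-x_{l'}),\qquad 1\le i,j\le n .
\]
Computing it amounts to computing the componentwise product of the two linear codes spanned by the rows of $U$ and of $V$ modulo $\pi$. The usual deterministic method for this problem forms all $n^2$ products, and the usual shortcut is probabilistic \cite[\S6.1]{BC18}. Over a finite field, we know of no zero-error algorithm for it in $\softO(n^\omega)$ operations.
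\end{rem}

\end{document}
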